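# A short proof of Radford's formula in braided categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bespalov, Kerler, Lyubashenko and Turaev proved that a Hopf algebra in a rigid braided category with split idempotents has an invertible object of integrals and satisfies a braided form of Radford's formula for $S^4$. We give a short, self-contained proof in the same generality. The integrals come from two chains of natural bijections and Yoneda's lemma. The formula comes from applying each of two one-crossing identities twice. No Hopf modules, dual or opposite Hopf algebras, or normalizing constants are needed.

## 1. The theorem

Let $(\mathcal C,\otimes,I,\Psi)$ be a strict rigid braided monoidal category in which idempotents split. It need not be additive. We write composition by juxtaposition and every identity morphism as $1$. On $X\otimes Y$ we write $\Psi^{-1}=(\Psi_{Y,X})^{-1}$ and $\Psi^2=\Psi_{Y,X}\Psi_{X,Y}$.

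The dual $X^\vee$ comes with $\mathrm{ev}_X:X\otimes X^\vee\to I$ and $\mathrm{coev}_X:I\to X^\vee\otimes X$. The dual on the other side is ${}^\vee X$. The natural automorphism called $u^0_{-2}$ in [BKLT, Figure 1] is the composite $u_X=v_Xw_X$ of two curls:
$$
\begin{aligned}
w_X&=(1\otimes \mathrm{ev}_X)(\Psi^{-1}\otimes1)(1\otimes \mathrm{coev}_{X^\vee}):X\to X^{\vee\vee},\\
v_X&=(\mathrm{ev}_{X^\vee}\otimes1)(1\otimes\Psi^{-1})(\mathrm{coev}_X\otimes1):X^{\vee\vee}\to X.
\end{aligned}
$$

Tensoring with an invertible object $K$ is an equivalence, so a factor $1_K$ can be cancelled from an equation. The *monodromy* of $K$ is the natural automorphism $\Omega$ defined by
$$\Psi^2_{X,K}=\Omega_X\otimes 1_K,\qquad\text{equivalently}\qquad \Psi^2_{K,X}=1_K\otimes\Omega_X .$$

Let $(H,m,\eta,\Delta,\varepsilon,S)$ be a Hopf algebra in $\mathcal C$ with invertible antipode.

- A morphism $f:H\to Y$ is a *left integral on $H$* if $(1\otimes f)\Delta=\eta\otimes f$, and a *right* one if $(f\otimes1)\Delta=f\otimes\eta$.
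- A morphism $g:X\to H$ is a *left integral in $H$* if $m(1\otimes g)=\varepsilon\otimes g$, and a *right* one if $m(g\otimes1)=g\otimes\varepsilon$.

An integral is *universal* if every integral of the same kind factors uniquely through it.

A *group-like* is a coalgebra morphism $a:I\to H$, and a *character* is an algebra morphism $\alpha:H\to I$. Their convolution inverses are $a^{-1}=S^{\pm1}a$ and $\alpha^{-1}=\alpha S^{\pm1}$. Put
$$\mathrm{ad}_a=m(m\otimes1)(a\otimes1\otimes a^{-1}),\qquad \mathrm{ad}^\alpha=(\alpha\otimes1\otimes\alpha^{-1})(\Delta\otimes1)\Delta .$$

**Theorem** ([BKLT, Proposition 3.1, Lemma 3.5, Theorem 3.6]).

**(A)** *There are an invertible object $K=\operatorname{Int}H$, universal left and right integrals $\lambda,\lambda':H\to K$ on $H$, and universal right and left integrals $t,t':K\to H$ in $H$.*

**(B)** *There are a unique group-like $a$ and a unique character $\alpha$ such that*
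$$
\begin{aligned}
(\lambda\otimes1)\Delta&=\lambda\otimes a, &\qquad (1\otimes\lambda')\Delta&=a^{-1}\otimes\lambda',\\
m(t'\otimes1)&=t'\otimes\alpha, & m(1\otimes t)&=\alpha^{-1}\otimes t .
\end{aligned}
$$

**(C)** *With $\Omega$ the monodromy of $K$,*
$$S^4\,u_H=(\mathrm{ad}^\alpha)^{-1}\,\mathrm{ad}_a^{-1}\,\Omega_H .$$

We prove all three parts. Besides the definitions, we use only the following textbook facts.

- Yoneda's lemma.
- The elementary properties of duals [JS]. They give adjunctions and are unique up to canonical isomorphism. A tensor product of dualities is a duality. If $(\mathrm{ev},\mathrm{coev})$ is a duality, so is $(\mathrm{ev}\,\Psi^{-1},\Psi\,\mathrm{coev})$.
- The elementary properties of braided Hopf algebras [Ma]. Comodules form a monoidal category, and
$$Sm=m\Psi(S\otimes S),\qquad \Delta S=(S\otimes S)\Psi\Delta,\qquad S\eta=\eta,\qquad\varepsilon S=\varepsilon. \tag{1}$$

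## 2. Earlier proofs, and what is new

Over a field, (A) is due to Larson and Sweedler [LS] and (C) to Radford [R]. Part (A) was extended to abelian braided categories by Lyubashenko [Ly], and beyond the abelian case in [BKLT] and by Takeuchi [T]. These extensions make a dual of $H$ into a Hopf module, or $H$ into a Hopf module over its dual, and apply the structure theorem for Hopf modules. Over a field, Kuperberg [Ku] and Van Daele [VD] avoid Hopf modules by computing with explicit traces; see also [KR].

Three proofs of (C) are given in [BKLT]. The first uses the structure theorem, equivalences between categories of Hopf modules over the opposites and duals of $H$, four idempotents and Fourier transforms. It then relates all four integrals by means of six scalars, and ends with three figures of tangle calculations. The other two proofs use the same theory of integrals together with a duality theory for Hopf bimodules.

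Shorter proofs of (C) are known in linear settings, once the integrals and their nondegeneracy are given. Schneider [Sch] compares two expressions for the Nakayama automorphism. Related arguments apply to Hopf algebras over rings [KS], to algebraic quantum groups [DVW], and to biFrobenius algebras, where the Frobenius structure is part of the data [DT, FH]. According to [FH], the biFrobenius theory also has a braided version. There are conceptual proofs for finite tensor categories [ENO, FSS], and a recent extension to AS-Gorenstein Hopf algebras over a field [WZ]. I know of no proof of the whole theorem in the present generality other than those of [BKLT].

The theorem is not new. The proof below is simpler in two ways.

1. **Integrals.** One chain of bijections, (4), gives the existence, universality and nondegeneracy of $\lambda$. A second, (7), gives the invertibility of $K$. There is no Hopf module to construct and no trace or idempotent to compute.
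2. **The formula.** Only $\lambda$ and $t$ are used, and $\lambda t=1$ by construction, so no scalars occur. The Hopf axioms enter through two identities with one crossing each (Lemma 4). The curls are handled separately, by a fact about arbitrary pairings (Lemma 3).

Several ideas are borrowed. Lemma 1 is standard and is proved only for completeness. Obtaining an invertible object from adjunctions is in the spirit of Shimizu's relative modular object [Sh]. Lemma 4 is the braided form of the classical "strong invariance" of integrals, and using it twice is familiar from Van Daele's theory of algebraic quantum groups (compare [DVW]). Computing a Nakayama morphism in two ways is Schneider's idea.

## 3. Integrals

### 3.1. Standard facts on comodules

Comodules are left $H$-comodules, with
$$\delta_{X\otimes Y}=(m\otimes1\otimes1)(1\otimes\Psi\otimes1)(\delta_X\otimes\delta_Y).$$
The object $H$ carries the coaction $\Delta$, so $m$ is colinear. We write $Y_0$ for an object $Y$ with the trivial coaction $\eta\otimes1$.

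Let $\operatorname{Inv}(X,Y)$ be the set of colinear morphisms $X\to Y_0$. Thus $\operatorname{Inv}(H,Y)$ is the set of left integrals $H\to Y$. The symbol $\operatorname{Hom}$ always refers to $\mathcal C$. Every morphism between trivial comodules is colinear, so duality in $\mathcal C$ gives
$$\operatorname{Inv}(X\otimes Z_0,Y)\cong\operatorname{Inv}(X,Y\otimes{}^\vee Z). \tag{2}$$

Put $D=H^\vee$, $\mathrm{ev}=\mathrm{ev}_H$, $\mathrm{coev}=\mathrm{coev}_H$ and $c=(S\otimes1)\Psi\,\mathrm{coev}:I\to H\otimes D$.

**Lemma 1.** *There is a coaction $\delta$ on $D$ with the following properties.*

(a) *The morphisms $\mathrm{ev}$ and $\mathrm{coev}$ are colinear, and $(\delta\otimes\varepsilon)\,\mathrm{coev}=c$.*

(b) *For every comodule $X$, the map $f\mapsto(f\otimes\varepsilon)(1\otimes\mathrm{coev})$ is a bijection $\operatorname{Inv}(X\otimes D,Y)\to\operatorname{Hom}(X,Y)$.*

(c) *The morphism $\gamma=(m\otimes1)(1\otimes\delta):H\otimes D\to H\otimes D_0$ is an isomorphism of comodules.*

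*Proof.* (a) Transpose $\Delta$ to a right coaction $\rho:D\to D\otimes H$, defined by either of the equivalent equations
$$(\rho\otimes1)\,\mathrm{coev}=(1\otimes\Delta)\,\mathrm{coev},\qquad(\mathrm{ev}\otimes1)(1\otimes\rho)=(1\otimes\mathrm{ev})(\Delta\otimes1). \tag{3}$$
By (1) and the braid relation, $\delta=(S\otimes1)\Psi\rho$ is a left coaction. By (3), $(\delta\otimes\varepsilon)\,\mathrm{coev}=c$. Finally,
$$
\begin{aligned}
\delta_{D\otimes H}\,\mathrm{coev}&=(\Psi\otimes1)\bigl(1\otimes m(S\otimes1)\otimes1\bigr)(\rho\otimes\Delta)\,\mathrm{coev}=\eta\otimes\mathrm{coev},\\
(1\otimes\mathrm{ev})\,\delta_{H\otimes D}&=m(1\otimes\mathrm{ev}\otimes S)(\Delta\otimes\rho)=\eta\otimes\mathrm{ev}.
\end{aligned}
$$
In each line the first equality is naturality of $\Psi$. The second follows from (3), coassociativity and the antipode axiom.

(b) The comodule $H\otimes Y_0$ is cofree: $h\mapsto(1\otimes h)\delta_X$ is a bijection from $\operatorname{Hom}(X,Y)$ to the colinear morphisms $X\to H\otimes Y_0$, with inverse $g\mapsto(\varepsilon\otimes1)g$. The braiding $Y_0\otimes H\to H\otimes Y_0$ is colinear by naturality. By (a), $f\mapsto(f\otimes1)(1\otimes\mathrm{coev})$ is a bijection from $\operatorname{Inv}(X\otimes D,Y)$ to the colinear morphisms $X\to Y_0\otimes H$. Combining these three statements gives (b).

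(c) We have $\gamma=(1\otimes\varepsilon\otimes1)\delta_{H\otimes D}$, which is colinear by cofreeness. Its inverse is $(m(1\otimes S)\otimes1)(1\otimes\delta)$. ∎

### 3.2. The universal left integral

**Proposition 2.** *There is a universal left integral $\lambda:H\to K$, and $K$ is invertible. The pairing $b=\lambda m$ is nondegenerate: for every $X$, the map $g\mapsto b(g\otimes1)$ is a bijection $\operatorname{Hom}(X,H)\to\operatorname{Hom}(X\otimes H,K)$.*

*Proof. Existence.* By (2), Lemma 1(c) and Lemma 1(b), there are bijections natural in $Y$:
$$\operatorname{Inv}(H,Y\otimes H)\cong\operatorname{Inv}(H\otimes D_0,Y)\cong\operatorname{Inv}(H\otimes D,Y)\cong\operatorname{Hom}(H,Y). \tag{4}$$
Since $\varepsilon\eta=1$, the object $Y$ is naturally a retract of $Y\otimes H$. Hence the functor $\operatorname{Inv}(H,-)$ is a retract of $\operatorname{Hom}(H,-)$. By Yoneda's lemma this retract comes from an idempotent of $H$, and an object $K$ splitting the idempotent represents $\operatorname{Inv}(H,-)$. The universal element $\lambda\in\operatorname{Inv}(H,K)$ is a universal left integral. By (2) we then have, for every $Z$, a bijection
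$$\operatorname{Hom}(K\otimes Z,Y)\cong\operatorname{Inv}(H\otimes Z_0,Y),\qquad g\mapsto g(\lambda\otimes1). \tag{5}$$

*Nondegeneracy.* Follow (5), for $Z=D$, by the last two bijections of (4). The resulting bijection $\operatorname{Hom}(K\otimes D,Y)\to\operatorname{Hom}(H,Y)$ is precomposition with
$$\theta=\bigl((\lambda\otimes1)\gamma\otimes\varepsilon\bigr)(1\otimes\mathrm{coev})=(b\otimes1)(1\otimes c):H\to K\otimes D .$$
So $\theta$ is an isomorphism. The morphism $c$ is the coevaluation of a duality, with evaluation $e=\mathrm{ev}\,\Psi^{-1}(1\otimes S^{-1}):D\otimes H\to I$. The zigzag identity gives
$$b=(1\otimes e)(\theta\otimes1). \tag{6}$$
Thus $g\mapsto b(g\otimes1)$ is the composite $\operatorname{Hom}(X,H)\cong\operatorname{Hom}(X,K\otimes D)\cong\operatorname{Hom}(X\otimes H,K)$.

*Invertibility.* The pairing $\mathrm{ev}_K(1\otimes e\otimes1)$ exhibits $H\otimes K^\vee$ as a dual of $K\otimes D$. By (6), the pairing $p=\mathrm{ev}_K(b\otimes1)$ therefore exhibits $H\otimes K^\vee$ as a dual of $H$. By uniqueness of duals,
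$$(1\otimes p)(\mathrm{coev}\otimes1):H\otimes(K^\vee)_0\to D$$
is an isomorphism. It is colinear, because $\mathrm{coev}$, $m$, $\lambda$ and $\mathrm{ev}_K$ are. Now (5) and Lemma 1(b), with $X=I$, give natural bijections
$$\operatorname{Hom}(K\otimes K^\vee,Y)\cong\operatorname{Inv}(H\otimes(K^\vee)_0,Y)\cong\operatorname{Inv}(D,Y)\cong\operatorname{Hom}(I,Y). \tag{7}$$
Hence $K\otimes K^\vee\cong I$, and the braiding gives $K^\vee\otimes K\cong I$. ∎

### 3.3. Proof of (A) and (B)

By nondegeneracy there is a unique $t:K\to H$ with $b(t\otimes1)=1_K\otimes\varepsilon$. Composing with $1\otimes\eta$ gives $\lambda t=1$. Since
$$b\bigl(m(t\otimes1)\otimes1\bigr)=b(t\otimes m)=1_K\otimes\varepsilon\otimes\varepsilon=b\bigl((t\otimes\varepsilon)\otimes1\bigr),$$
nondegeneracy shows that $t$ is a right integral in $H$. If $g$ is any right integral in $H$, then $b(g\otimes1)=\lambda g\otimes\varepsilon=b(t\lambda g\otimes1)$, so $g=t\lambda g$. This factorization is unique because $\lambda t=1$. So $t$ is universal.

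By coassociativity, $(\lambda\otimes1)\Delta$ is a left integral on $H$. By associativity, $m(1\otimes t)$ is a right integral in $H$. They therefore factor through $\lambda$ and $t$ respectively. Since $K$ is invertible, there are unique $a:I\to H$ and $\beta:H\to I$ with
$$(\lambda\otimes1)\Delta=\lambda\otimes a,\qquad m(1\otimes t)=\beta\otimes t. \tag{8}$$
The coalgebra axioms give $\lambda\otimes\Delta a=\lambda\otimes a\otimes a$ and $\lambda\otimes\varepsilon a=\lambda$. The algebra axioms give $\beta m\otimes t=\beta\otimes\beta\otimes t$ and $\beta\eta\otimes t=t$. Using $\lambda t=1$ and cancelling $K$, we see that $a$ is group-like and $\beta$ is a character. Put $\alpha=\beta^{-1}$.

Finally, put $\lambda'=\lambda S$ and $t'=St$. For any $f:H\to Y$ and $g:X\to H$, (1) gives
$$
\begin{aligned}
(1\otimes f)\Delta S&=\Psi(fS\otimes S)\Delta, &\qquad Sm(g\otimes1)&=m(S\otimes Sg)\Psi,\\
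(f\otimes1)\Delta S&=\Psi(S\otimes fS)\Delta, & Sm(1\otimes g)&=m(Sg\otimes S)\Psi .
\end{aligned}
$$
By the first row, $f$ is a left integral exactly when $fS$ is a right one, and $g$ is a right integral exactly when $Sg$ is a left one. Hence $\lambda'$ and $t'$ are universal. The second row, for $f=\lambda$ and $g=t$, turns (8) into the other two equations of (B). ∎

Universal integrals are unique up to isomorphism, so $a$, $\alpha$ and $\Omega$ do not depend on our choices.

## 4. The fourth power of the antipode

The first lemma involves no Hopf algebra.

**Lemma 3.** *Every morphism $p:X\otimes Y\to K$ satisfies $p\Psi^2=p(u_X\Omega_X\otimes1)$.*

*Proof.* For any $q:A\otimes B\to I$, naturality of $\Psi$ gives
$$(1\otimes q)(\Psi^{\mp1}\otimes1)=(q\otimes1)(1\otimes\Psi^{\pm1}):A\otimes Z\otimes B\to Z.$$
Applying this to the two curls, and then a zigzag identity, we get
$$
\begin{aligned}
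\mathrm{ev}_X(v_X\otimes1)&=\mathrm{ev}_{X^\vee}(1\otimes\mathrm{ev}_X\otimes1)(\mathrm{coev}_X\otimes\Psi)=\mathrm{ev}_{X^\vee}\Psi,\\
\mathrm{ev}_{X^\vee}(1\otimes w_X)&=\mathrm{ev}_X(1\otimes\mathrm{ev}_{X^\vee}\otimes1)(\Psi\otimes\mathrm{coev}_{X^\vee})=\mathrm{ev}_X\Psi .
\end{aligned}
$$
Hence $\mathrm{ev}_X(u_X\otimes1)=\mathrm{ev}_X\Psi^2$. By the hexagon axioms,
$$\Psi^2_{X,X^\vee\otimes K}=(\Psi\otimes1)(1\otimes\Psi^2_{X,K})(\Psi\otimes1)=\bigl(\Psi^2_{X,X^\vee}(\Omega_X\otimes1)\bigr)\otimes1_K .$$
This proves the lemma for $p=\mathrm{ev}_X\otimes1_K$. Every $p$ has the form $(\mathrm{ev}_X\otimes1_K)(1\otimes h)$ with $h:Y\to X^\vee\otimes K$, so the general case follows by naturality. ∎

Put $\bar b=b\Psi^{-1}$ and $T=m(a\otimes S):H\to H$. For $p:H\otimes H\to K$ define
$$L_p=(1\otimes p)(\Delta\otimes1):H\otimes H\to H\otimes K,\qquad R_p=(p\otimes1)(1\otimes\Delta):H\otimes H\to K\otimes H .$$

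**Lemma 4.** $\ L_{\bar b}\Psi=(S\otimes1)L_b\ $ *and* $\ R_{\bar b}\Psi=(1\otimes T)R_b$.

*Proof.* By naturality of $\Psi$,
$$L_{\bar b}\Psi=(1\otimes b)(\Psi\otimes1)(1\otimes\Delta),\qquad R_{\bar b}\Psi=(b\otimes1)(1\otimes\Psi)(\Delta\otimes1).$$
The convolution monoid $\operatorname{End}(H)$ acts on the left of $\operatorname{Hom}(H\otimes H,H\otimes K)$ and on the right of $\operatorname{Hom}(H\otimes H,K\otimes H)$ by
$$\phi*F=(m\otimes1)(\phi\otimes F)(\Delta\otimes1),\qquad G*\phi=(1\otimes m)(G\otimes\phi)(1\otimes\Delta).$$
The bialgebra axiom, the definition of a left integral and (8) give
$$1_H*(L_{\bar b}\Psi)=(1\otimes\lambda)\Delta m=\eta\otimes b,\qquad (R_{\bar b}\Psi)*1_H=(\lambda\otimes1)\Delta m=b\otimes a .$$
Since $S$ is the convolution inverse of $1_H$, we obtain $L_{\bar b}\Psi=S*(\eta\otimes b)=(S\otimes1)L_b$ and $R_{\bar b}\Psi=(b\otimes a)*S=(1\otimes T)R_b$. ∎

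**Proof of (C).** Write $u=u_H$ and $\Omega=\Omega_H$. By naturality, both commute with every endomorphism of $H$.

Nondegeneracy gives a Nakayama morphism $N:H\to H$ with $\bar b=b(N\otimes1)$. Put $M=Nu\Omega$. By Lemma 3, $b\Psi=\bar b\Psi^2=b(M\otimes1)$, that is, $b=\bar b(1\otimes M)$. Therefore
$$L_b=L_{\bar b}(1\otimes M),\qquad R_{\bar b}=R_b(N\otimes1).$$
This lets us apply each identity of Lemma 4 twice:
$$L_{\bar b}\Psi^2=(S\otimes1)L_b\Psi=(S\otimes1)L_{\bar b}\Psi(M\otimes1)=(S^2\otimes1)L_b(M\otimes1), \tag{9}$$
$$(1\otimes T^2)R_b=(1\otimes T)R_{\bar b}\Psi=(1\otimes T)R_b\Psi(1\otimes N)=R_{\bar b}\Psi^2(1\otimes N). \tag{10}$$

We now insert $t$. We know that $b(t\otimes1)=1\otimes\varepsilon$ and, by (8), that $b(1\otimes t)=\beta\otimes1$. Hence $\bar b(1\otimes t)=\varepsilon\otimes1$ and $\bar b(t\otimes1)=1\otimes\beta$. With $l=(\beta\otimes1)\Delta$ and $r=(1\otimes\beta)\Delta$, it follows that
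$$L_{\bar b}(1\otimes t)=1,\qquad L_b(1\otimes t)=r\otimes1,\qquad R_b(t\otimes1)=1,\qquad R_{\bar b}(t\otimes1)=1\otimes l .$$
Also $\Psi^2(1\otimes t)=\Omega\otimes t$ and $\Psi^2(t\otimes1)=t\otimes\Omega$. Precompose (9) with $1\otimes t$ and (10) with $t\otimes1$, and cancel $K$. The result is
$$\Omega=S^2\,r\,M,\qquad T^2=l\,\Omega\,N. \tag{11}$$

Since $\beta$ is convolution invertible, $l$ and $r$ are invertible, and $\mathrm{ad}^\alpha=rl^{-1}$. The first equation of (11) says $Nu=r^{-1}S^{-2}$. Multiplying the second on the right by $uS^2$ therefore gives
$$T^2S^2u=l\,r^{-1}\Omega=(\mathrm{ad}^\alpha)^{-1}\Omega .$$
Finally, (1) gives $T^2=\mathrm{ad}_aS^2$ and $S\,\mathrm{ad}_a=\mathrm{ad}_aS$, exactly as for ordinary Hopf algebras, because $a$ has source $I$ and braiding with $I$ is trivial. Thus $S^4u\,\mathrm{ad}_a=(\mathrm{ad}^\alpha)^{-1}\Omega$, which is (C). ∎

## 5. Remarks

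**The factors commute.** The morphisms $u$ and $\Omega$ are central in $\operatorname{End}(H)$, and $\mathrm{ad}_a$ commutes with $S$. So (C) shows that $S^4u$, $\mathrm{ad}^\alpha$, $\mathrm{ad}_a$ and $\Omega$ commute pairwise, as noted in [BKLT].

**A check of the conventions.** Take $\mathbb Z/n$-graded vector spaces with braiding factor $q^{ij}$, where $q$ is a primitive $n$th root of unity. Let $H=\Bbbk[x]/(x^n)$, with $x$ primitive of degree $1$. Then $\lambda$ is the projection onto $K=\Bbbk x^{n-1}$, and $a=\eta$, $\alpha=\varepsilon$. On $x^k$ the morphisms $S^2$, $u$, $\Omega$ and $N$ act by
$$q^{k^2-k},\qquad q^{-2k^2},\qquad q^{-2k},\qquad q^{k^2+k}.$$
These values satisfy both equations (11), which here read $S^2Nu=1$ and $S^2=\Omega N$. They agree with [BKLT, Example 3.1].
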